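\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{bq}[thm]{Main Question}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\xhdr}[1]{\paragraph{#1.}}
\newcommand{\coll}{\mathcal{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pad}[1]{\widehat{L}_{#1}}

\title{Language Generation From Partial Enumeration:\\ A Short Proof of the Tight Density Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{language generation in the limit}, an algorithm sees examples from an unknown language $K$ in a countable collection, and must eventually produce only new strings of $K$. Kleinberg and Wei proved that if the examples enumerate a subset of lower density $\alpha$ in $K$, then the algorithm can also ensure that its outputs have lower density at least $\alpha/2$, which is best possible. Cai, Li, Shen, Wang and Zhang later simplified their algorithm and its analysis.

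We give a still simpler proof of the full theorem. Before any example arrives, we add finitely many strings to each language. We then run the basic greedy algorithm, which outputs the smallest unused string in an intersection of consistent languages. Each string that the algorithm misses, apart from the first example, is charged either to the preceding output or to a language that the string eliminates. The added strings ensure that only $O(\log N)$ languages can be eliminated by the first $N$ strings of $K$. The analysis takes less than a page and uses no earlier results.
\end{abstract}

\tableofcontents

\section{Introduction}

Large language models learn from examples to write text that they have never seen. One way to study this ability, independently of any architecture, goes back to the work of Gold and Angluin on language identification \cite{gold,angluin}. A countable collection $\coll=\{L_1,L_2,\dots\}$ of infinite languages is known, and an adversary lists the strings of a secret member $K\in\coll$. Write $w_t$ for the string revealed in step $t$, and $S_t=\{w_1,\dots,w_t\}$. Identifying $K$ from such a list is impossible in general.

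Kleinberg and Mullainathan \cite{km} asked for less. After seeing $w_t$ the algorithm outputs a string $o_t$, and it achieves \emph{generation in the limit} if $o_t\in K\setminus S_t$ for all sufficiently large $t$. They showed that this can be done for every countable collection.

\xhdr{Breadth and Density}
An algorithm can meet this requirement while producing only a very thin part of $K$, and several strong forms of breadth are known to be unattainable \cite{cp,kmv}. Kleinberg and Wei \cite{kw25} proposed measuring breadth by density. The strings come with a fixed order, so we identify them with $\N=\{1,2,\dots\}$. We write $L[N]$ for the set of the $N$ smallest strings of a language $L$, and $O=\{o_1,o_2,\dots\}$ for the set of outputs.

\begin{defn}
The \emph{lower density} of a set $A$ in a language $K$ is $\liminf_{N\to\infty}|A\cap K[N]|/N$. The \emph{upper density} is the corresponding $\limsup$.
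\end{defn}

In \cite{kw25} they obtained lower density $1/8$ for $O$ in $K$, and in \cite{kw26} they reached the optimal value $1/2$. The latter paper works in the more general model of \emph{partial enumeration}. Here $w_1,w_2,\dots$ lists an arbitrary infinite set $C\subseteq K$, which the algorithm does not know, in any order and possibly with repetitions. The optimal guarantee is then half the lower density of $C$.

Both the proof in \cite{kw26} and the shorter proof of Cai, Li, Shen, Wang and Zhang \cite{cai} control how the algorithm's guess moves up and down a changing chain of languages. This suggests the following question.

\begin{bq}
Can the optimal density be reached without controlling how the algorithm's guess changes over time?
\end{bq}

\subsection{The Present Work: Tight Density by Padding}

We show that it can, and so obtain a short proof of the main theorem of \cite{kw26}.

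\begin{thm}[Kleinberg and Wei {\cite[Theorem 1.6]{kw26}}]\label{thm:main}
There is a deterministic algorithm such that, for every countable collection $\coll$, every $K\in\coll$, and every enumeration of an infinite set $C\subseteq K$:
\begin{enumerate}
\item $o_t\in K\setminus S_t$ for all sufficiently large $t$; and
\item if $C$ has lower density at least $\alpha$ in $K$, then $O$ has lower density at least $\alpha/2$ in $K$.
\end{enumerate}
\end{thm}

Item 1 is Theorem 1.5 of \cite{kw26}, and the case $C=K$ is its Theorem 1.3, the bound $1/2$ for full enumeration. The results of that paper on identification are separate, and we do not treat them.

The idea is as follows. Suppose that the algorithm always outputs the smallest unused string in some intersection of languages consistent with the examples. When the adversary reveals an unused string $x$, either the algorithm has just output something smaller than $x$, or $x$ eliminates a language. The first case gives the factor $1/2$. The second case occurs at most once for each language, so it is harmless if few languages omit a string of $K[N]$. We arrange this in advance, by \emph{padding} the $i$-th language with the first $2^i$ strings of each earlier one. The padding of $K$ is finite and outputs never repeat, so padding costs only finitely many errors.

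\subsection{Comparison with Earlier Approaches}

Kleinberg and Wei \cite{kw26} first construct a guess that is eventually contained in $K$ and contains $C$ infinitely often. They then reserve growing batches of strings, called pods, and map each troublesome example injectively to an earlier pod.

The simplest previous proof that we know is that of Cai et al.\ \cite{cai}. Their patient-scope algorithm maintains a chain of critical languages and a scope, which grows only after the guess has been stable for an exponentially long time. When the guess is falsified, the algorithm falls back along the chain, and a charging lemma pays for this ``switch loss'' with outputs made when the restored guess was last held. For partial enumeration they run the algorithm on the closure of $\coll$ under finite intersections.

Our algorithm has no scope counter, waiting rule or fallback rule, and it remembers only which strings have been revealed or output. The charging lemma is replaced by the fact that a language can be eliminated only once. Partial enumeration needs no separate step.

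Several ingredients are borrowed. Generating from an infinite intersection of consistent languages is due to Charikar and Pabbaraju \cite{cp}, and the version we use is essentially the warm-up algorithm of \cite[Theorem 2.1]{kw26}. Our two cases correspond to the good and bad strings of \cite{kw26}, and the aim of making the second case logarithmically rare comes from \cite{cai}. Finite modifications of the languages were used by Mehrotra, Velegkas, Yu and Zhou \cite{mvyz} to cope with noise and omissions. What is new here, as far as we know, is the use of a fixed padding to limit the number of eliminations.

\section{Generation in the Limit with Padded Languages}\label{sec:generation}

If $\coll$ is finite, we repeat a language to obtain an infinite list $L_1,L_2,\dots$. Define the \emph{padded languages}
\begin{equation}\label{eq:pad}
\pad{i}=L_i\cup L_1[2^i]\cup L_2[2^i]\cup\dots\cup L_i[2^i].
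\end{equation}
We call $\pad{i}$ \emph{consistent} at step $t$ if $S_t\subseteq\pad{i}$. A string is \emph{unused} at step $t$ if it is not in $S_t\cup\{o_1,\dots,o_{t-1}\}$.

\xhdr{Algorithm}
At step $t$, take the largest $k\in\{0,1,\dots,t\}$ for which the consistent languages among $\pad{1},\dots,\pad{k}$ have infinite intersection, and call this intersection $M_t$. Output the smallest unused string of $M_t$.

\medskip
The intersection of no languages is $\N$, so $k$ exists. The outputs are distinct, and $o_t\notin S_t$. For the analysis, fix $K=L_z$ and an enumeration of an infinite set $C\subseteq K$.

\begin{lem}\label{lem:valid}
For all sufficiently large $t$ we have $o_t\in K$.
\end{lem}

\begin{proof}
A language that does not contain $C$ is inconsistent from some step on. So for all large $t\ge z$, every consistent language among $\pad{1},\dots,\pad{z}$ contains the infinite set $C$, and the algorithm takes $k\ge z$. Since $\pad{z}$ is always consistent, $o_t\in M_t\subseteq\pad{z}$ for these $t$. The set $\pad{z}\setminus K$ is finite and the outputs are distinct, so only finitely many outputs lie in it.
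\end{proof}

\section{Achieving the Optimal Lower Density}\label{sec:density}

\subsection{The lower bound}

Let $b=|O\setminus K|$, which is finite by Lemma~\ref{lem:valid}.

\begin{lem}\label{lem:count}
For every $N\ge1$,
\[
|C\cap K[N]|\;\le\;2\,|O\cap K[N]|+b+z+\log_2N .
\]
\end{lem}

\begin{proof}
At most $|O\cap K[N]|+1$ strings of $C\cap K[N]$ lie in $O\cup\{w_1\}$. Let $x$ be any other string of $C\cap K[N]$, and let $t+1$ be the step at which it is first revealed. Then $t\ge1$, the string $x$ is unused at step $t$, and different strings $x$ have different values of $t$.

\smallskip
\noindent\emph{Case 1: $x\in M_t$.} Charge $x$ to $o_t$. The algorithm chose $o_t$ when $x$ was available, so $o_t<x$. Hence $o_t$ lies in $K[N]$ or outside $K$. No output is charged twice, so this case covers at most $|O\cap K[N]|+b$ strings.

\smallskip
\noindent\emph{Case 2: $x\notin M_t$.} Some $\pad{i}$ that is consistent at step $t$ omits $x$. Charge $x$ to $i$. This language is inconsistent from step $t+1$ on, so no index is charged twice. By \eqref{eq:pad}, $\pad{i}$ contains $K[N]$ whenever $i\ge z$ and $2^i\ge N$. Since $\pad{i}$ omits $x$, we must have $i<z$ or $i<\log_2N$. So this case covers at most $z-1+\log_2N$ strings.

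\smallskip
Adding the three counts gives the inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item 1 follows from Lemma~\ref{lem:valid}, as $o_t\notin S_t$. For Item 2, divide the inequality of Lemma~\ref{lem:count} by $2N$ and take the $\liminf$ as $N\to\infty$; neither $b$ nor $z$ depends on $N$.
\end{proof}

\subsection{Sharpness and remarks}

The proof of Theorem~\ref{thm:main} is now complete. For the reader's convenience we include the matching upper bound, following the argument of \cite[Theorem 3.3]{kw26}.

\begin{prop}\label{prop:sharp}
Let $0<\alpha\le1$, let $C=\{\lceil j/\alpha\rceil:j\in\N\}$, which has density $\alpha$ in $\N$, and let $\coll=\{C,\N\}$. For every deterministic algorithm that generates in the limit for $\coll$, there is an enumeration of $C$ on which $O$ has upper density at most $\alpha/2$ in $K=\N$.
\end{prop}

\begin{proof}
If $t$ is a perfect square, let $w_t$ be the smallest string of $C$ not yet revealed. Otherwise, let it be the smallest string of $C$ not yet revealed or output. The square steps ensure that all of $C$ is enumerated. Call a string of $C$ \emph{won} if it is output before it is revealed. The algorithm must succeed on this enumeration when the true language is $C$, so all but finitely many strings of $O$ are won.

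Suppose that $a$ strings of $C[m]$ are won. The last of them is first output at step $a$ or later. Hence at each non-square step $t\le a$, the adversary reveals a new string of $C[m]$ that is not won. This gives $a+(a-\sqrt a)\le m$, and so $a\le(m+\sqrt m)/2$. Since $C\cap\{1,\dots,N\}=C[\lfloor\alpha N\rfloor]$, at most $\alpha N/2+o(N)$ strings of $O$ are at most $N$.
\end{proof}

The next example shows that the padding cannot be dropped.

\begin{example}
Let $K=L_1=\N$, and for $i\ge2$ let $L_i$ consist of $1,\dots,i$ and the powers of two. Let $w_t=t$. Without padding, $M_t\subseteq L_t$ at every step $t\ge2$, so these steps output only powers of two, and $O$ has density zero. With padding, the $i$-th language survives until at least step $2^i$, and eliminations become rare.
\end{example}

\begin{remark}[The error term]
The term $\log_2N$ can be replaced by any prescribed function $g(N)\ge0$ that tends to infinity. In \eqref{eq:pad}, replace $2^i$ by an integer $f(i)$ such that $g(N)\ge i$ for all $N>f(i)$. An index charged in Case 2 then has $i<z$ or $f(i)<N$, and the latter implies $i\le g(N)$.
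\end{remark}

\begin{remark}[Access to the languages]
The algorithm uses membership queries and, like that of \cite{kw26}, tests whether a finite intersection of languages is infinite. Padding does not affect the outcome of this test.

Under full enumeration, membership queries alone suffice. Let $m_t$ be the least integer such that each of $L_1,\dots,L_t$ has an unused string that is at most $m_t$. Instead of requiring the intersection to be infinite, require it to contain an unused string that is at most $m_t$. For $t\ge z$, any set containing $C=K$ passes this test, so the proof of Lemma~\ref{lem:valid} still applies. The proof of Lemma~\ref{lem:count} does not depend on how $k$ is chosen.
\end{remark}

\section{Conclusion}

The greedy intersection algorithm achieves the optimal lower density $\alpha/2$ once each language has been enlarged by a suitable finite set. It loses density only when a language is eliminated, and padding makes this rare on every initial segment of $K$.

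Cai et al.\ \cite{cai} also obtain optimal guarantees for randomized algorithms and for several orders at once, which we have not addressed. It would be interesting to see how far padding shortens those proofs.

\end{document}
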